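# Current large deviations and the range of the fluctuation theorem in open zero-range processes of any size

Claude

*Autonomous unpublished manuscript*

## Abstract

We study current fluctuations in the open zero-range process with bounded non-decreasing hopping rates. In this model temporary condensates can destroy the Gallavotti-Cohen (GC) symmetry. Rákos and Harris solved the single-site case and treated longer chains heuristically. For an arbitrary finite graph and a fixed initial configuration, we derive in closed form the joint large deviation function of all particle flows, including every condensed regime. For boundary currents we obtain the whole large deviation function for random initial states as well. For a disordered chain of any length we then prove the symmetry on an explicit interval of currents, for every bond, and show that this interval is generically maximal. For the input bond this proves the prediction of Rákos and Harris. Bulk bonds show a new effect: the large deviation function can be non-convex, and the generating function can lose its symmetry while the probabilities retain theirs.

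## 1 Introduction

Fluctuation theorems compare the probability of a current with that of its reverse. Suppose that a time-averaged current takes the value $j$ with probability $\sim \mathrm e^{-t\hat e(j)}$, and let $E$ be the driving field. The GC symmetry [1–3] is the relation

$$\hat e(-j)-\hat e(j)=Ej. \tag{1}$$

On an infinite state space, contributions from the two ends of the observation period can grow linearly with time, and (1) may fail [4].

The open zero-range process (ZRP) with bounded rates is a basic many-particle example [5, 6]. Rákos and Harris [7] calculated $\hat e(j)$ for one site and explained its phases by "instantaneous condensates". For a chain they argued, through effective one-site models, that (1) holds until a scalar product with the ground state of the tilted generator diverges.

Later work described the uncongested regime of queueing networks [8] and the conditioned dynamics of the ZRP [9, 10]. Gabrielli and Harris [11] found the joint rate function of the currents on a general graph, in a setting without condensation. For constant rates the ZRP is a Jackson network, for which sample-path large deviation principles are known [12–14]. These leave a non-convex minimization over paths to be carried out. That problem has been studied mainly for large queue lengths, where time reversal identifies the optimal paths; see [15] and, for recent extensions, [16]. We borrow the use of time reversal from this literature.

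Here we treat currents in the presence of condensates. Theorem 1 gives the joint rate function of all flows on any graph. Theorem 2 gives the rate function of boundary currents for random initial states. Theorem 3 gives the range of (1) for every bond of a chain. For bulk bonds, this last result cannot be obtained by Legendre transformation of the generating function.

Section 2 defines the model. Section 3 treats general graphs and section 4 the symmetry in a chain. Section 5 gives a two-site example with a non-convex rate function, and section 6 is a summary. Two standard estimates are proved in the appendix.

## 2 Zero-range process

### 2.1 Model

Take sites $1,\dots,L$ and a vertex $0$ representing the reservoirs. They form a strongly connected directed graph without self-loops; parallel edges are allowed. An edge $a$ leads from $a^-$ to $a^+$, and a particle crosses it at rate $r_aw_{a^-}(n_{a^-})$. Here $r_a>0$, $w_0\equiv1$, and for $i\ge1$

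$$0=w_i(0)<w_i(1)\le w_i(2)\le\cdots,\qquad \lim_{n\to\infty}w_i(n)=1.$$

Any other finite limit can be absorbed into the $r_a$. We write $\mu_i=\sum_{a^-=i}r_a$.

The initial occupations are independent, with

$$\lim_{n\to\infty}\mathbb P(n_i(0)=n)^{1/n}=x_i\in[0,1),\qquad c_i=-\ln x_i .$$

A fixed configuration has $x_i=0$. We use the convention $\infty\cdot0=0$.

Let $N_a(t)$ count the jumps along $a$, and let $B_i(t)=\int_0^tw_i(n_i)\,\mathrm dt'$. For a flow $Q=(Q_a)\ge0$ define

$$\underline I(Q)=-\lim_{\varepsilon\to0}\limsup_{t\to\infty}\frac1t\ln\mathbb P\big(|N(t)/t-Q|<\varepsilon\big),$$

and define $\overline I\ge\underline I$ with $\liminf$ in place of $\limsup$. Both functions are lower semicontinuous. Each $N_a$ is dominated by a Poisson process, so $N(t)/t$ is exponentially tight. Equality of the two functions therefore gives a full large deviation principle [17]. For a scalar current we define $\underline e$ and $\overline e$ in the same way, and write $\hat e$ where they agree.

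### 2.2 Stationary state, current fluctuations

The routing matrix $\mathsf P_{ik}=\mu_i^{-1}\sum_{a:i\to k}r_a$, with $i,k\ge1$, has spectral radius less than one. Hence

$$v\le\mathsf P^Tv\quad\Longrightarrow\quad v\le0. \tag{2}$$

The stationary fugacities solve $\mu_i\bar z_i=\sum_{a^+=i}r_a\bar z_{a^-}$ with $\bar z_0=1$. Except in sections 3.1 and 3.2, we assume $\bar z_i<1$ for $i\ge1$. The stationary product measure is then an allowed initial state, with $x_i=\bar z_i$. We denote a mean stationary current by $\bar j$.

For a **chain**, label the reservoirs $0$ and $L+1$. Bond $l\in\{0,\dots,L\}$ joins $l$ to $l+1$ and has right and left rates $p_l,q_l>0$. Set

$$\pi_i=\prod_{l<i}\frac{p_l}{q_l},\qquad y_i=\sum_{l<i}\frac1{\pi_lp_l},\qquad Y=y_{L+1},\qquad \xi_i=\frac{y_i}{Y},\qquad E=\ln\pi_{L+1}.$$

We measure the integrated current $J_b$ across bond $b$. For $s>0$ put $s'=\mathrm e^{-E}/s$ and $U_i(s)=1-\xi_i+\xi_is$, and define

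$$(u_i,z_i)=\begin{cases}\big(U_i(s),\ \pi_iU_i(s')\big)&i\le b,\\ \big(U_i(s)/s,\ s\pi_iU_i(s')\big)&i>b,\end{cases}\qquad \Lambda(s)=\frac{(s-1)(1-s')}{Y}. \tag{3}$$

These are the fugacities of the left and right product eigenvectors of the generator tilted by $s^{J_b}$, and their eigenvalue [5, 7]. (In [7], $s=\mathrm e^{-\lambda}$.) We use (3) only as a definition.

The current $j(s)=s\Lambda'(s)=(s-s')/Y$ increases with $s$, and $j(1)=\bar j$. Let $s_j$ be the inverse function. The eigenvalue predicts the rate function

$$f(j)=j\ln s_j-\Lambda(s_j)=f_j(1/Y,\mathrm e^{-E}/Y),$$

where

$$f_j(p,q)=p+q-\sqrt{j^2+4pq}+j\ln\frac{j+\sqrt{j^2+4pq}}{2p}.$$

The function $f_j(p,q)+\frac j2\ln(p/q)$ is even and strictly increasing in $|j|$. In particular, $f$ satisfies (1).

Two kinds of threshold will appear. First, each $u_i$ and $z_i$ is monotone in $s$, so the conditions

$$z_i(s)\le1,\qquad x_iu_i(s)\le1\qquad(1\le i\le L) \tag{4}$$

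define an interval with endpoints $0\le s_-<1<s_+\le\infty$. The scalar products considered in [7] are finite in its interior. We put $j_\pm=j(s_\pm)$; at least one of these is finite.

Second,

$$z_iu_i=\pi_i\Big[(1-\xi_i)^2+\xi_i^2\mathrm e^{-E}+\xi_i(1-\xi_i)\sqrt{Y^2j^2+4\mathrm e^{-E}}\Big] \tag{5}$$

is even in $j$ and increasing in $|j|$. So there is a $j_g>|\bar j|$ such that all $z_iu_i\le1$ exactly when $|j|\le j_g$. This is the boundary of the gapped phase in [7].

## 3 Analytical results for general graphs

### 3.1 Central result

Write $Q_i^{\rm in}=\sum_{a^+=i}Q_a$, $Q_i^{\rm out}=\sum_{a^-=i}Q_a$ and $d_i=Q_i^{\rm in}-Q_i^{\rm out}$. Let $\Phi(q|r)=q\ln(q/r)-q+r$.

**Theorem 1.** *If all $x_i=0$, then $N(t)/t$ satisfies a large deviation principle with the convex rate function*

$$I_0(Q)=\sum_a\Phi(Q_a|r_a)-\sum_{i=1}^L\Phi\big(\min(Q_i^{\rm in},\mu_i)\,\big|\,\mu_i\big) \tag{6}$$

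*when $d_i\ge0$ for all $i\ge1$, and $I_0(Q)=\infty$ otherwise.*

The first sum is the cost that would apply if every site were condensed throughout. The second is the saving from sites that run below capacity. A site with $d_i>0$ and $Q_i^{\rm in}<\mu_i$ ends with a condensate and still makes this saving. A time-independent ansatz for the optimal history would miss this.

We prove a statement valid for all initial states. For $\rho\in[0,1]^L$, with $\rho=1$ at the reservoirs, define

$$A^\pm(Q,\rho)=\sum_a\Big[Q_a\ln\frac{Q_a}{r_a\rho_{a^\pm}}-Q_a\Big]+\sum_{i=0}^L\mu_i\rho_i+\sum_{i=1}^Lc_i[-d_i]_+ . \tag{7}$$

Both functions are jointly convex and have compact level sets. They coincide when $d=0$. The first two sums of $A^-$ equal $\sum_a\Phi(Q_a|r_a\rho_{a^-})$.

**Proposition 1.** *For either sign:*

*(a) $\underline I(Q)\ge\min_\rho A^\pm(Q,\rho)$.*

*(b) $\overline I(Q)\le A^\pm(Q,\rho)$, provided that $\rho_i=1$ at every site with $\pm d_i<0$.*

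The minimizing $\rho_i$ is $\min(1,Q_i^{\rm in}/\mu_i)$ for $A^+$ and $\min(1,Q_i^{\rm out}/\mu_i)$ for $A^-$. If $d\ge0$, the proviso for $A^+$ is empty and $\min_\rho A^+$ equals (6). Thus Theorem 1 follows. Moreover, (6) is the rate at flows with $d\ge0$ for every $x$.

### 3.2 Proof of Proposition 1

Suppose first that $Q$ and $\rho$ are strictly positive. Put

$$\tilde r_a=Q_a/\rho_{a^\pm},\qquad \tilde\mu_i=\sum_{a^\pm=i}\tilde r_a .$$

We compare our process with a second ZRP that has the same $w_i$.

- For the lower sign, it has rate constants $\tilde r_a$ on the same graph, and we compare the weights of the same history.
- For the upper sign, it has rate constant $\tilde r_a$ on the reverse of edge $a$, and we compare each history with its time reverse.

Condition both processes on their starting configurations. For histories with $O(t)$ jumps, the logarithm of the ratio of weights is

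$$-\sum_aN_a\ln\frac{\tilde r_a}{r_a}+\sum_{i=0}^L(\tilde\mu_i-\mu_i)B_i+o(t). \tag{8}$$

For the lower sign there is no error term. For the upper sign, the factors $w_i$ telescope to $W(n(0))/W(n(t))$, where $W(n)=\prod_i\prod_{k\le n_i}w_i(k)$. Since $w_i\uparrow1$, the logarithm of this factor is $o(t)$, uniformly in $n(0)$.

*Part (a).* Choose the minimizing $\rho$. At each site either $\tilde\mu_i=\mu_i$, or $\tilde\mu_i\ge\mu_i$ and $\rho_i=1$. Since $B_i\le t$ and $B_0=t$, we have $(\tilde\mu_i-\mu_i)B_i\le(\tilde\mu_i-\mu_i)\rho_it$ for all $i\ge0$. On the event $|N/t-Q|<\varepsilon$, expression (8) is therefore at most $-t$ times the first two sums in (7), up to $O(\varepsilon t)+o(t)$.

For the upper sign we must also sum over $n(t)$, which takes only polynomially many values for each $n(0)$. Finally, the event requires $n_i(0)\ge t[-d_i]_+-O(\varepsilon t)$, and this supplies the last sum in (7). If some $Q_a$ vanish, use the rates $\tilde r$ belonging to $(Q_a+\eta)$ and let $\eta\to0$.

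*Part (b).* We may assume that $A^\pm$ is finite. By convexity and lower semicontinuity we may also assume $Q,\rho>0$: mix $(Q,\rho)$ with a small multiple of $(Q^0,1)$, where $Q^0$ is a positive divergence-free flow. This preserves the proviso.

Start the second process from $\lfloor t[\pm d]_+\rfloor$. The proviso is exactly the hypothesis of Lemma A.1. Hence $(N,B)/t\to(Q,\rho)$ in probability, and the second process ends at $t[\mp d]_++o(t)$.

For either sign, (8) now gives a configuration $n$ within $\varepsilon t$ of $t[-d]_+$ from which the original process realizes $N/t\approx Q$. The cost is at most the first two sums in (7), plus $O(\varepsilon)$.

It remains to reach $n$. Choose an initial configuration in the support of the initial law, at bounded distance from $t[-d]_+$. Its cost is the last sum in (7). By strong connectivity it can be turned into $n$ with $K\le C\varepsilon t$ jumps. The probability of making exactly these jumps in an extra time $\varepsilon t$ is at least

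$$\mathrm e^{-C\varepsilon t}\,\frac{(\varepsilon t/C)^K}{K!}\ge \mathrm e^{-C'\varepsilon t}.$$

Letting $\varepsilon\to0$ completes the proof. ∎

### 3.3 Boundary currents with a random initial state

Fix any set of edges incident to vertex $0$. Let $J$ be the net number of particles entering through them, and let $J(Q)$ be the corresponding linear function of $Q$.

**Theorem 2.** *For every $x$, the current $J/t$ satisfies a large deviation principle with the convex rate function*

$$\hat e(j)=\begin{cases}\min\{I_0(Q):J(Q)=j\}&j\ge\bar j,\\ \min\{A^-(Q,\rho):J(Q)=j\}&j\le\bar j.\end{cases} \tag{9}$$

*Proof.* Both expressions are convex, non-negative and zero at $\bar j$.

Let $j\ge\bar j$. Proposition 1(b) bounds $\overline e$ by the first expression. Since the $w_i$ are non-decreasing, the basic coupling [18] gives a copy started empty that has the same injections and no more exits. Its current is at least $J$. Theorem 1 for this copy gives the matching bound on $\underline e$.

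Let $j<\bar j$ and call the second expression $\psi(j)$. Proposition 1(a) gives $\underline e\ge\psi$, so we may assume $\psi(j)<\infty$.

If $A^-=0$, then $Q_a=r_a\rho_{a^-}$ and $d\ge0$. By (2) this implies $\rho\le\bar z$, and hence $J(Q)\ge\bar j$. Thus $\psi$ is positive below $\bar j$, and strictly decreasing where it is finite. Every minimizer of $A^-$ on $\{J\le j\}$ therefore has $J=j$.

Take such a minimizer with the largest $\sum_i\rho_i$. Suppose that $d_m>0$ and $\rho_m<1$. Increase $\rho_m$ by a small $\varepsilon$, and increase $Q_a$ by $\varepsilon r_a$ on every edge leaving $m$. Since $\Phi(q+h|r+h)\le\Phi(q|r)$ for $h\ge0$, neither $A^-$ nor $J$ increases. This contradicts our choice. So the minimizer satisfies the proviso of Proposition 1(b), and $\overline e(j)\le\psi(j)$. ∎

For the input bond of a chain and $j\le\bar j$, formula (9) becomes

$$\hat e(j)=\min\Big\{\sum_{l=0}^Lf_{J_l}(p_l\rho_l,q_l\rho_{l+1})+\sum_{i=1}^Lc_i[J_i-J_{i-1}]_+\ :\ J_0=j,\ \rho\in[0,1]^L\Big\}.$$

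This single convex minimization replaces the recursive construction in [7]. For $L=1$, the choice $J_1=j$ gives their phase B when $\rho_1<1$ and phase C when $\rho_1=1$. The choice $J_1>j$, $\rho_1=1$ gives phase D.

## 4 Range of validity of GC symmetry

### 4.1 Statement

**Theorem 3.** *Consider any chain, any bond $b$ and any $x$.*

*(i) If $j_-\le0\le j_+$, then $\hat e(j)=f(j)$ for all $j\in[j_-,j_+]$ with $|j|\le j_g$.*

*(ii) If $j\notin[j_-,j_+]$ and $|j|\le j_g$, then $\overline e(j)<f(j)$.*

*(iii) If $j_-\le0\le j_+$, then (1) holds for*

$$|j|\le j_{\max}=\min(j_+,-j_-). \tag{10}$$

*Unless $j_+=-j_-$, it fails on an interval immediately above $j_{\max}$.*

*(iv) If $b$ is a boundary bond and $0\notin[j_-,j_+]$, then (1) fails for all sufficiently small $j\ne0$.*

For $b=0$, (10) is the range proposed in section 6.2 of [7]. The exception in (iii) is needed: at the central bond of a reflection-symmetric system, (1) holds for every $j$.

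Parts (i) and (ii) imply (iii) once we know that $j_{\max}<j_g$. Indeed, just above $j_{\max}$ exactly one of $\pm j$ lies in $[j_-,j_+]$.

The inequality $j_{\max}<j_g$ is clear if $j_{\max}\le|\bar j|$. Otherwise, one of the currents $\pm j_{\max}$ has $s>1$ and the other has $s<1$. Each site then has $u_i<1$ at one of them and $z_i\le1$ at both. Since (5) is even, all $z_iu_i<1$ at $j_{\max}$.

### 4.2 A basic inequality and proof of (ii)

Let $S\subset\{0,\dots,L+1\}$ contain both reservoirs. Suppose that $\rho_i=1$ on $S$ and $d_i=0$ off $S$. Take numbers $\phi_i>0$ with $\phi_0=1$ and $\phi_{L+1}=s$, and put

$$\zeta_i=\frac1{\pi_i\phi_i},\qquad\theta_i=\ln\phi_i-\mathbf 1_{i>b}\ln s.$$

Then

$$\sum_a\Phi(Q_a|r_a\rho_{a^-})\ge J_b(Q)\ln s+\sum_{i=1}^L\theta_id_i-H_S, \tag{11}$$

where

$$H_S=\sum_{k<m\text{ consecutive in }S}\frac{(\zeta_k-\zeta_m)(\phi_m-\phi_k)}{y_m-y_k}.$$

To prove (11), note that its right side does not depend on the values of $\phi$ off $S$. We may therefore take $\phi$ linear in $y$ between consecutive points of $S$. On each edge apply $\Phi(q|r)\ge q\ln g-r(g-1)$ with $g=\phi_{a^+}/\phi_{a^-}$. Summation by parts turns the logarithms into the first two terms of (11). At vertex $i$, the terms $r(g-1)$ add up to $\rho_i\zeta_i$ times the change in slope of $\phi$, where the slope is taken as zero outside the chain. These contributions vanish off $S$ and sum to $H_S$.

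Now let $|j|\le j_g$, $s=s_j$ and $\rho_i=z_iu_i$. Put

$$Q_a=r_as^{\Theta_a}z_{a^-}u_{a^+},$$

where $\Theta_a=\pm1$ on the two edges of bond $b$ and $\Theta_a=0$ elsewhere. By (3), every bond carries the net flow $(s-s')/Y=j$. Equality holds in (11) for $S=\{0,L+1\}$ and $\phi=U(s)$. Hence $A^\pm(Q,\rho)=f(j)$, and Proposition 1(b) gives

$$\overline e(j)\le f(j)\qquad(|j|\le j_g). \tag{12}$$

Keep $\rho$ and $J_b$ fixed and vary $Q$. To first order, the first two sums in (7) change by $-\sum_id_i\ln z_i$ for $A^+$, and by $\sum_id_i\ln u_i$ for $A^-$. We can create $d_i=\pm\varepsilon$ at a single site by changing the flow between that site and the reservoir on its side of bond $b$. Proposition 1(b) then gives

$$\overline e(j)\le f(j)-\varepsilon\ln z_i+O(\varepsilon^2),\qquad \overline e(j)\le f(j)-\varepsilon\ln(x_iu_i)+O(\varepsilon^2).$$

If (4) fails, one of these bounds is below $f(j)$. This proves (ii).

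### 4.3 Proof of (i)

By (12) and left-right reflection, it is enough to prove

$$\limsup_{t\to\infty}\frac1t\ln\mathbb P(J_b\ge jt)\le-f(j)\qquad\text{for }\bar j<j\le j_+, \tag{13}$$

under the assumption $j_+\ge0$.

**Reduction to paths.** Introduce heights $h_l$ with $h_{l-1}-h_l=n_l$ and $h_b(t)=J_b(t)$. If two height profiles are ordered and agree at $l$, the upper one increases there at least as fast and decreases no faster. They can therefore be coupled so as to stay ordered. Emptying the sites $i>b$ at time zero raises the profile. So we may assume that these sites start empty.

Lemma A.2 assigns a cost $\mathcal C$ to macroscopic histories on the time interval $[0,1]$. It remains to show that every history of finite cost with $J_b(1)\ge j$ has $\mathcal C\ge f(j)$. We integrate (11) along the history, with a test function $\phi$ adapted to that history.

**Test functions.** For parameters $1\le s\le\sigma\le s_+$, define

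$$U_i=U_i(\sigma),\qquad Z_i=\frac\sigma sU_i(\sigma'),\qquad V_i=\frac1{\pi_iZ_i}.$$

By (3) and (4),

$$1\le U_i\le1/x_i\quad(1\le i\le b),\qquad V_i=s/z_i(\sigma)\ge s\quad(i>b). \tag{14}$$

Call a vertex *high* if $V_i\le U_i$ and *low* if $V_i\ge U_i$. It may be both. The two reservoirs are high.

A *cut* at bond $l$ defines $\phi_i=U_i$ for $i\le l$ and $\phi_i=V_i$ for $i>l$. This gives $\phi_0=1$ and $\phi_{L+1}=s$. Let $k\le l<m$ be the points of $S$ nearest to the cut. Then

$$H_S=H^*+\frac{Z_k(V_k-U_k)(V_m-U_m)}{U_k\,(y_m-y_k)},\qquad H^*=\Lambda(s)-\frac{(\sigma-s)^2}{sY}. \tag{15}$$

To check this, note that $U$ and $Z$ are linear in $y$, with slopes $\kappa=(\sigma-1)/Y$ and $-\nu=-(\sigma-\mathrm e^{-E})/(sY)$. The terms of $H_S$ to the left of $k$ telescope to $\kappa(1-\zeta_k)$. Those to the right of $m$ telescope to $\nu(s-V_m)$. With $\Delta=y_m-y_k$, the remaining term is

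$$\Delta^{-1}(\nu\Delta+\zeta_k-Z_k)(\kappa\Delta+V_m-U_m).$$

The total is $\kappa(1-\sigma/s)+\nu(s-1)+(\zeta_k-Z_k)(V_m-U_m)/\Delta$. This equals (15), because $\zeta_k=Z_kV_k/U_k$.

Call the cut *good* if one of $k,m$ is high and the other is low. A good cut has $H_S\le H^*$.

**Choice of parameters.** Put $\sigma_1=\max(s_j,\mathrm e^{-E/2})$. Since $j_+\ge0$, we have $\sigma_1\le s_+$. Let $\Gamma$ be the following path in the $(\sigma,s)$ plane: first raise $s$ from $1$ to $s_j$ at $\sigma=\sigma_1$, then lower $\sigma$ to $s_j$. We claim that

$$G:=j\ln s-H^*\ge f(j)\quad\text{on }\Gamma. \tag{16}$$

On the second leg, $G=f(j)+(\sigma-s)^2/(sY)$. On the first leg,

$$s\,\partial_sG=j-\frac{\sigma_1^2-\mathrm e^{-E}}{sY}\le j-\frac{\sigma_1^2-\mathrm e^{-E}}{s_jY}\le0,$$

so $G$ is smallest at the end of that leg. This proves (16).

**Moving the cut.** Suppose for now that the history has finitely many stages. That is, there are times $0=\tau_0<\dots<\tau_M=1$ between which the set

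$$S(\tau)=\{0,L+1\}\cup\{i:n_i(\tau)>0\}$$

is constant. A *route* is a directed curve in the rectangle $[0,L]\times[0,1]$ made of the following pieces:

- an upward segment $\{l\}\times[\tau_{r-1},\tau_r]$, where the cut $l$ is good for that stage;
- a step from $i$ to $i-1$ at a time $\tau_r$, if site $i$ is high or $n_i(\tau_r)=0$;
- a step from $i-1$ to $i$ at a time $\tau_r$, if site $i$ is low or $n_i(\tau_r)=0$.

These rules ensure that $\phi_i$ never increases while $n_i>0$.

**Lemma 1.** *Either there is a route from $(b,0)$ to $(b,1)$ at some point of $\Gamma$, or there is a route from $(b,0)$ to some $(l,1)$ with $l\ge b$ at the initial point of $\Gamma$, where $s=1$.*

*Proof.* We first construct two routes at an arbitrary point of $\Gamma$.

Start at $(b,0)$ and adjust the cut at the beginning of each stage. If it is not good, its two neighbours in $S$ are both strictly high or both strictly low. In the first case move left, until the cut is good or the left side of the rectangle is reached. In the second case move right. This ends at a good cut, because $L+1$ is high. We obtain a *forward route* from $(b,0)$ to the top or the left side.

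Next work backwards from $(b,1)$. If both neighbours are strictly low, the route can have come from the left, where a good cut is found because $0$ is high. If both are strictly high, it can have come from the right. We obtain a *backward route* that ends at $(b,1)$ and starts on the bottom or the right side.

Define two subsets of $\Gamma$:

- $\Gamma_1$: there is a route from $(b,0)$ to $[b,L]\times\{1\}$;
- $\Gamma_2$: there is a route to $(b,1)$ from $[b,L]\times\{0\}$ or from the right side.

Both sets are closed. Indeed, there are finitely many self-avoiding candidate curves, and each is a route subject to non-strict inequalities that are continuous in $(\sigma,s)$.

The two sets cover $\Gamma$. Outside their union, the forward route would end on the left side or to the left of $(b,1)$, and the backward route would start to the left of $(b,0)$. By planarity they would meet. Following the first to the meeting point and then the second would give a route from $(b,0)$ to $(b,1)$, a contradiction.

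At the final point of $\Gamma$ we have $\sigma=s$. By (14), every $i>b$ is then low, and $L+1$ is both high and low. The cut can move to $L$ at once and stay there. So the final point belongs to $\Gamma_1$.

If the initial point belongs to $\Gamma_1$, we are done. Otherwise, since $\Gamma$ is connected, some point lies in $\Gamma_1\cap\Gamma_2$. Its two routes must meet, and joining them gives a route from $(b,0)$ to $(b,1)$. ∎

**Conclusion.** Choose the parameters and the route from Lemma 1. Since $\dot n_i=0$ almost everywhere on $\{n_i=0\}$, inequality (11) applies at almost every time, with $d_i=\dot n_i$ and $H_S\le H^*$. Integrate it and sum by parts. Since $\theta_i$ does not increase while $n_i>0$, and $s\ge1$, we obtain

$$\mathcal C\ge G+\sum_i(c_i-\theta_i^{\rm ini})\,n_i(0)+\sum_i\theta_i^{\rm fin}\,n_i(1). \tag{17}$$

The initial cut is $b$, and the sites $i>b$ start empty. So the first sum is non-negative by (14). If the final cut is $b$, then (14) also gives $\theta_i^{\rm fin}\ge0$. In the other case $s=1$, and the sites between $b$ and the final cut have $\theta_i^{\rm fin}=\ln U_i\ge0$. In both cases $\mathcal C\ge G\ge f(j)$.

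For a general history, each set $\{\tau:n_i(\tau)>0\}$ is a countable union of relatively open intervals. Keep finitely many of them, including those that contain $0$ or $1$, and replace $n_i$ by zero on the others. The resulting function $\tilde n$ is absolutely continuous, has the same endpoints as $n$, and has finitely many stages.

Apply Lemma 1 to $\tilde n$, and let $T$ be the union of the discarded intervals. The inequality integrated above, with $\tilde n$ in place of $n$, holds almost everywhere off $T$. Its left side is non-negative on $T$, and all $\theta_i$ and $H^*$ are bounded on $\Gamma$. The error in (17) is therefore at most a constant times $\int_T(1+\sum_l|\dot J_l|)\,\mathrm d\tau$. This tends to zero as more intervals are kept, which proves (13). ∎

### 4.4 Proof of (iv)

By reflection take $b=0$. Choose a small $j$ with the same sign as $\bar j$. Let $(Q,\rho)$ be the minimizer of $A^+$ or $A^-$ used for this $j$ in Theorem 2, and let $J_l$ be its bond currents. We first show that $J_l/j\ge1$ for every $l$.

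If $\bar j<0$, this follows from $d\ge0$. If $\bar j>0$, suppose that $\min_lJ_l<j$, and let $m$ be the first bond attaining the minimum. Then $d_m>0$ and $\rho_m=1$.

Consider the part of $A^-$ belonging to bonds $l\ge m$ and sites $i>m$. It is convex, and small changes in its variables do not affect the rest. It therefore takes its global minimum. This minimum is zero, as one sees by setting $\rho_i=0$ for $i>m$ and $Q_a=r_a\rho_{a^-}$.

It follows that for $l\ge m$ we have $J_l=p_l\rho_l-q_l\rho_{l+1}$, and that $J_l$ is non-increasing in $l$. Hence $J_l=J_m$ for these bonds. Summing over them gives

$$J_m(Y-y_m)=\pi_m^{-1}-\mathrm e^{-E}>\bar z_m\pi_m^{-1}-\mathrm e^{-E}=\bar j\,(Y-y_m),$$

which contradicts $J_m<j<\bar j$.

The $J_l$ are not all equal. Otherwise (11) would give $\hat e(j)\ge f(j)$, contrary to (ii). Also, all $\rho_i>0$, since every site both receives and emits particles.

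At fixed $\rho$ and $d$, the cost depends on the currents only through $\sum_lf_{J_l}(\hat p_l,\hat q_l)$. Here $(\hat p_l,\hat q_l)=(p_l\rho_l,q_l\rho_{l+1})$ for $A^-$ and $(p_l\rho_{l+1},q_l\rho_l)$ for $A^+$. In both cases $\prod_l\hat p_l/\hat q_l=\mathrm e^E$.

Now replace each $J_l$ by $J_l-2j$. No $|J_l|$ increases, and at least one decreases. The odd parts of the $f_{J_l}$ change by $Ej$ in total. Hence $\hat e(-j)<\hat e(j)+Ej$. ∎

## 5 Example: two-site system

For a bulk bond, the conditions (4) do not control the generating function. Take $L=2$, $b=1$ and

$$p_0=\tfrac14,\qquad q_2=\tfrac12,\qquad q_0=p_1=q_1=p_2=1.$$

Start in the stationary state, so that $x=(\frac13,\frac5{12})$. Then $\pi=(1,\frac14,\frac14,\frac12)$, $y=(0,4,8,12)$, $s'=2/s$, and

$$\Lambda(s)=\frac{(s-1)(s-2)}{12s},\qquad[s_-,s_+]=\big[\tfrac15,7\big],\qquad j_{\max}=\tfrac{47}{84}.$$

The GC symmetry pairs $s=6$ with $s=\frac13$, and $\Lambda=\frac5{18}$ at both points. Their currents $\pm\frac{17}{36}$ lie strictly inside the range (10). All the scalar products are finite there.

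Consider the flow with rightward components $(\frac34,2,1)$ and leftward components $(\frac13,\frac12,\frac12)$. It has $J_1=\frac32$, $d_1=-\frac{13}{12}$ and $d_2=1$. It describes an initial condensate on site 1 that feeds a growing condensate on site 2. Proposition 1(b) with $\rho=(1,1)$ gives

$$\overline e\big(\tfrac32\big)\le\Phi\big(\tfrac34\big|\tfrac14\big)+\Phi\big(\tfrac13\big|1\big)+\Phi(2|1)+\Phi\big(\tfrac12\big|1\big)+\tfrac{13}{12}\ln3=\tfrac32\ln6-\tfrac13. \tag{18}$$

By Theorem 3, $\hat e=f$ near $j=\frac{17}{36}$, where the tangent is $j\ln6-\frac5{18}$. The value (18) lies below this tangent. **The large deviation function is therefore not convex.** More precisely, neither $\underline e$ nor $\overline e$ is convex.

Next apply (11) with $s=\frac13$ and the fixed test function $\phi=(1,1,\frac23,\frac13)$, for which $\zeta=(1,4,6,6)$. When the set of condensed sites is $\emptyset$, $\{1\}$, $\{2\}$ or $\{1,2\}$, we find $H_S=\frac5{18}$, $\frac16$, $\frac5{24}$ or $\frac16$ respectively. Also $\theta=(0,\ln2)$, so $0\le\theta_i\le c_i$. Every history therefore has $\mathcal C\ge J_1(1)\ln\frac13-\frac5{18}$.

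The upper bound in Varadhan's lemma [17] applies, because Poisson domination gives its moment condition. Together with (18), this yields

$$\limsup_{t\to\infty}\frac1t\ln\big\langle3^{-J_1}\big\rangle\le\frac5{18}<\frac13\le\liminf_{t\to\infty}\frac1t\ln\big\langle6^{J_1}\big\rangle .$$

The generating function thus violates the symmetry at this pair of points, although (1) holds at the associated currents. At $s=6$ the transfer of a condensate outweighs the uncondensed histories, but it carries a much larger current. No Chernoff bound can give (13) at $j=\frac{17}{36}$, which is why section 4.3 uses a test function that depends on the history.

## 6 Summary

For the open ZRP with bounded non-decreasing rates on any finite graph, formula (6) gives the joint large deviations of all flows from a fixed initial configuration. Formula (9) gives those of boundary currents from any product initial state with exponential tails. Both include the condensed regimes, and neither depends on the details of the $w_i$.

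In a chain with $j_-\le0\le j_+$, the GC symmetry holds on the interval (10) for every bond, and this interval is generically maximal. The scalar-product criterion of Rákos and Harris is thus correct for the probabilities. For the generating function it can fail at a bulk bond, because condensate transfer makes the rate function non-convex.

Some questions remain open. For a bulk bond with a random initial state, we have not determined the rate function beyond the range in Theorem 3(i), and we have not proved the analogue of part (iv). Our proofs also do not cover non-monotone rates.

## Appendix A: Macroscopic histories

### A.1 Law of large numbers

The following is a form of the fluid limit of Chen and Mandelbaum [19]. We include a proof because the rates $w_i$ are not constant.

**Lemma A.1.** *Let $n(0)/t\to v$, and let $Q_a=r_a\rho_{a^-}$ with $\rho\in[0,1]^L$. Suppose that $v'=v+d(Q)\ge0$, and that $\rho_i=1$ whenever $v_i'>0$. Then $(N(t),B(t))/t\to(Q,\rho)$ in probability.*

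*Proof.* Rescale time and all counts by $t$. The $B_i$ are 1-Lipschitz, and the martingales $N_a-r_aB_{a^-}$ vanish uniformly in the limit. So the rescaled processes are tight. Every limit has $n\ge0$ and $0\le\dot B_i\le1$, with $\dot B_i=1$ where $n_i>0$. Put $g_i(\tau)=\mu_i(\tau\rho_i-B_i(\tau))$. Particle conservation gives

$$(1-\tau)v+\tau v'-n(\tau)=\mathsf P^Tg(\tau)-g(\tau). \tag{19}$$

Let $g_i^*=\max_\tau g_i(\tau)\ge0$. If $g_i^*>0$, then $n_i=0$ at the first maximizing time, since $g_i$ cannot increase while $n_i>0$. Equation (19) then gives $g_i^*\le(\mathsf P^Tg^*)_i$. This inequality is trivial if $g_i^*=0$. By (2), $g^*=0$.

Hence $h=-g(1)\ge0$. If $\rho_i=1$, then $h_i=0$. Otherwise $v_i'=0$, and (19) gives $h_i\le(\mathsf P^Th)_i$. By (2) again, $h=0$, so $B(1)=\rho$. ∎

### A.2 Upper bound for histories

A *history* consists of absolutely continuous non-decreasing functions $N_a$ on $[0,1]$ with $N_a(0)=0$, occupations $n\ge0$ with $\dot n=d(\dot N)$, and measurable functions $\rho_i\in[0,1]$ with $\rho_i=1$ wherever $n_i>0$. Its cost is

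$$\mathcal C=\sum_ic_in_i(0)+\int_0^1\sum_a\Phi(\dot N_a|r_a\rho_{a^-})\,\mathrm d\tau .$$

The next bound is the usual sample-path upper bound; compare [12–14].

**Lemma A.2.** *For every closed set $F\subset\mathbb R$,*

$$\limsup_{t\to\infty}\frac1t\ln\mathbb P(J_b/t\in F)\le-\inf\{\mathcal C:J_b(1)\in F\}.$$

*Proof.* The increments of $N$ are dominated by Poisson increments, $B$ is Lipschitz, and all $x_i<1$. After linear interpolation of $N$, the rescaled triple $(n(0),N,B)$ is therefore exponentially tight in the uniform norm. It suffices to bound the probability of a small neighbourhood of each continuous triple. Put $\rho=\dot B$.

If the triple violates monotonicity of $N$, positivity of $n$, or the conditions on $\rho$, then a small enough neighbourhood is not visited for large $t$. For the condition $\rho_i=1$ we use $w_i\to1$.

Otherwise, take bounded step functions $\psi_a$. Given $n(0)$, the exponential martingale

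$$\exp\sum_a\Big(\int\psi_a\,\mathrm dN_a-\int(\mathrm e^{\psi_a}-1)\,r_a\,\mathrm dB_{a^-}\Big)$$

has mean one, and its rescaled exponent is continuous in the uniform norm. By Chebyshev's inequality, the local rate is at least $\sum_ic_in_i(0)$ plus this exponent evaluated on the triple. The supremum of the exponent over $\psi$ is the integral in $\mathcal C$ if $N$ is absolutely continuous, and is infinite otherwise. ∎
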